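# Asset trees and minimum risk portfolios: an exact periphery law

Claude

*Autonomous unpublished manuscript*

**Abstract**

Minimum risk portfolios are observed to favour the outskirts of the asset tree, although no such rule holds for general correlation matrices. We determine exactly what the tree implies in hierarchical factor markets. For equal volatilities, the portfolios compatible with a given tree are, up to closure, those in which every branch weighs at least as much as the vertex from which it grows. Under the weaker assumption of total positivity, a vertex of degree $k$ receives weight at most $1/(k+1)$. Both laws give asymptotically sharp bounds on the weighted degree of the portfolio. We then prove that the portfolio layer exceeds the mean layer in balanced and in large random hierarchies. We also give versions for unequal volatilities and estimated correlations.

&nbsp;

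The minimum risk portfolio of Markowitz [1] is governed by the same correlations from which Mantegna [2] built his taxonomy of the stock market, the minimum spanning tree or 'asset tree'. Onnela et al. [3] compared the two for 116 stocks. They found that the portfolio lies farther from the centre of the tree than the average stock, and that its risk is low when the tree is long. Investing in the periphery has since become a strategy in its own right [4]. Portfolio weights have been related to the eigenvector centrality of the full correlation network [5, 6], and conditions for an inverse relation between centrality and weight are reported in [7]. For the tree itself, the closest work is that of Hüttner, Mai and Mineo [8]. They showed that among three assets the middle vertex has the smallest weight, but that the relation fails in general and must come from special features of market data (see also [9]). Long-only portfolios are known explicitly for one-factor and block models [10, 11]. Related quadratic problems on a *given* graph or tree have solutions that favour its boundary [12, 13]. The asset tree, however, is inferred from correlations whose driving factors are not observed.

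In this paper we identify features of the market that produce the effect, for any number of assets and any shape of the tree. Our main result characterizes the pairs of tree and portfolio that occur in hierarchical factor markets. We then treat the larger class of totally positive markets, the layer inequality of [3], and estimation noise. All results are analytical.

Consider $N\ge3$ assets with volatilities $\sigma_i>0$, correlation matrix $C=(\rho_{ij})$ and covariances $\Sigma_{ij}=\sigma_i\sigma_j\rho_{ij}$. An *asset tree* $\mathbf T$ is any minimum spanning tree for the distances $d_{ij}=\sqrt{2(1-\rho_{ij})}$. We use two standard properties. A pair that is strictly the most correlated across some bipartition of the assets belongs to every asset tree. Also,

$$\rho_{pp'}\ge\rho_{ij}\quad\text{if the edge }(p,p')\text{ lies on the path of }\mathbf T\text{ from }i\text{ to }j.\tag{1}$$

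We write $k_v$ for the degree of a vertex $v$, and $s_v$ for the sum of the correlations on its edges. These are the two measures of centrality proposed in [3]. The *branches* at $v$ are the components left when $v$ is deleted.

We call a market *hierarchical* if its assets are distinct nodes of a finite *factor tree*, whose other nodes are unobserved factors. Each edge carries a loading in $(0,1)$, and the correlation of two nodes is the product of the loadings between them. This is the latent tree model [14]. It contains the one-factor model with positive betas and nested market, sector and industry models [15].

We call a market *totally positive* if $C$ is positive definite and $C^{-1}$ has no positive off-diagonal entry, an assumption advocated for stock returns in [16]. Such matrices are entrywise nonnegative, and their principal submatrices are again totally positive. For any set $S$ with complement $\bar S$, and any $i,j,k$, they satisfy [17, 18]

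$$C_{SS}^{-1}C_{S\bar S}\ge0\ \text{ entrywise},\qquad \rho_{ik}\ge\rho_{ij}\rho_{jk}.\tag{2}$$

Hierarchical markets are totally positive. Indeed, the inverse correlation matrix of all the nodes has the entry $-\gamma/(1-\gamma^2)$ at an edge with loading $\gamma$, and zero at all other off-diagonal positions.

The *minimum risk portfolio* $w$ minimizes $w^\top\Sigma w$ subject to $w_i\ge0$ and $\sum_iw_i=1$. We denote the minimum by $V$ and write $w(B)=\sum_{i\in B}w_i$. Levels $\operatorname{lev}(v)$ count edges from a *central node* of maximal degree. The normalized tree length, mean occupation layer and weighted portfolio layer of [3], together with the *weighted degree* $k_P$, are

$$L=\frac1{N-1}\sum_{e\in\mathbf T}d_e,\quad l=\frac1N\sum_v\operatorname{lev}(v),\quad l_P=\sum_vw_v\operatorname{lev}(v),\quad k_P=\sum_vw_vk_v.\tag{3}$$

With $y_i=\sigma_iw_i$, a portfolio is optimal if and only if

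$$(Cy)_i\ge V/\sigma_i\ \text{ for all }i,\quad\text{with equality if }w_i>0.\tag{4}$$

Some condition on the volatilities is unavoidable. Given a positive definite $C$ and any positive weights $w$, let $y>0$ minimize $\frac12y^\top Cy-\sum_iw_i\ln y_i$, as in risk budgeting [19]. Then $\sigma_i=y_i/w_i$ satisfies (4) with $V=1$, so $w$ is optimal. The basic case is therefore the *standardized* market, in which all $\sigma_i=1$.

Some condition on $C$ is also needed. Let $F_1,F_2,\xi_j$ be independent with unit variance. Take as assets $F_1$, $F_2$ and $N-2$ returns $0.7F_1+0.35F_2+\sqrt{0.3875}\,\xi_j$, whose mutual correlation is $0.6125$. Then $F_1$ has degree $N-2$. Yet by (4) the portfolio holds one half of $F_1$ and one half of $F_2$, since $0.525>0.5$. Thus $k_P=(N-1)/2$.

Hierarchical markets behave very differently. Let $\Pi(\mathbf T)$ be the polytope of portfolios that obey the *branch law*

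$$w_v\le w(B)\quad\text{for every vertex }v\text{ and every branch }B\text{ at }v.\tag{5}$$

*Result 1. In a standardized hierarchical market with asset tree $\mathbf T$, the minimum risk portfolio belongs to $\Pi(\mathbf T)$. Conversely, for any tree $\mathbf T$, every point of $\Pi(\mathbf T)$ is a limit of minimum risk portfolios of standardized hierarchical markets whose unique asset tree is $\mathbf T$.*

To prove the first part, let $j$ be the neighbour of $v$ in the branch $B$. For later use we assume only that (1) holds up to an additive error $2\epsilon\ge0$. We claim that

$$\rho_{ji}\le\rho_{vi}+4\epsilon\qquad\text{for }i\notin B,\ i\ne v.\tag{6}$$

For $\epsilon=0$ this is the known Robinson property of tree metrics [20].

Let $\mu$ be the node of the factor tree at which the paths between $v$, $j$ and $i$ meet, and let $r_x$ be the correlation of $x$ with $\mu$. Then $\rho_{ji}-\rho_{vi}=r_i(r_j-r_v)$, which is nonpositive if $\mu=v$. Otherwise, deleting $\mu$ leaves $v$ in a component containing neither $j$ nor $i$. Follow the path of $\mathbf T$ from $v$ to $i$, and let $(p,p')$ be its first edge leaving this component, so that $\rho_{pp'}=r_pr_{p'}$.

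In $\mathbf T$, the edge $(p,p')$ lies on the paths from $j$ to $p'$ and to $i$. The edge $(j,v)$ lies on the paths from $j$ to $p$ and to $i$. Since $\rho_{jx}\ge r_jr_x$ for every $x$, we obtain

$$r_pr_{p'}\ge r_j\max(r_{p'},r_i)-2\epsilon,\qquad r_jr_v\ge r_j\max(r_p,r_i)-2\epsilon.$$

The first inequality gives $\max(r_{p'},r_i)(r_j-r_p)\le2\epsilon$, and hence $r_i(r_j-r_p)\le2\epsilon$. If $r_i\le r_j$, the second gives $r_i(r_p-r_v)\le2\epsilon$, and adding the two proves (6). If $r_i>r_j$, the second gives $r_i(r_j-r_v)\le r_j(r_i-r_v)\le2\epsilon$.

For $i\in B$, on the other hand, (2) gives $\rho_{ji}-\rho_{vi}\le\rho_{ji}(1-\rho_{vj})\le1-\rho_{vj}$. Summing over all assets, we find for any $y\ge0$ that

$$(Cy)_j-(Cy)_v\le(1-\rho_{vj})\,[\,y(B)-y_v\,]+4\epsilon\sum_iy_i.\tag{7}$$

Now put $\epsilon=0$. If $w_v>0$, the left side is at least $V/\sigma_j-V/\sigma_v$ by (4). Hence, for arbitrary volatilities, $y_v\le y(B)$ whenever $\sigma_j\le\sigma_v$. In the standardized case this is (5).

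For the converse, note that equal weights, slightly tilted towards the leaves, satisfy (5) strictly. It therefore suffices to treat a positive $w$ that satisfies (5) strictly and has no branch of weight exactly $1/2$, since such points are dense in $\Pi(\mathbf T)$. By moving into a branch heavier than $1/2$ as long as there is one, we reach a vertex $o$ whose branches all weigh less than $1/2$. Root the tree at $o$, and let $W_j$ be the weight of $j$ together with its descendants. Then $W_j<1/2$ for $j\ne o$, and all $w_v<1/2$.

We build a factor tree from a copy of $\mathbf T$ with nodes $v^*$, attaching each asset $v$ to $v^*$. Give the edge $(v,v^*)$ the length $a_v=\eta^{n}$, where $n$ is the number of edges from $o$ to $v$. For a child $j$ of $v$, give $(v^*,j^*)$ the length

$$\lambda_j=\frac{a_v(1-2w_v)-a_j(1-2w_j)}{1-2W_j}.\tag{8}$$

Since $w_v<W_j$, a small enough $\eta>0$ ensures $\lambda_j>a_v>a_j$. Each $v$ is then strictly the nearest asset to $v^*$. Consequently every edge of $\mathbf T$ is strictly the closest pair across the bipartition that it defines. Let $D$ be the matrix of path lengths between assets, and choose the loadings $\exp(-t\times\text{length})$. Then $\rho_{ij}=e^{-tD_{ij}}$, and $\mathbf T$ is the unique asset tree for every $t>0$.

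Crossing an edge towards a side of weight $W$ changes the weighted distance to the assets by the length of the edge times $1-2W$. Thus (8) says that $(Dw)_j=(Dw)_v$, so $Dw$ is a constant vector. If $\sum_i\xi_i=0$, an edge with the assets $A$ on one side contributes $-2\xi(A)^2$ times its length to $\xi^\top D\xi$. Hence $\xi^\top D\xi\le-2\sum_ia_i\xi_i^2$, and $w$ is the unique portfolio maximizing $x^\top Dx$. As $t\to0$, the function $(1-x^\top Cx)/t$ converges to $x^\top Dx$ uniformly over portfolios. The minimum risk portfolio therefore converges to $w$, which proves Result 1.

The best possible bound on any linear measure of portfolio position, for a given tree, is thus a linear program over $\Pi(\mathbf T)$. For the weighted degree there is also a bound valid for all trees.

*Result 2. In a standardized hierarchical market,*

$$k_P\ln k_P\le\sum_vw_vk_v\ln k_v\le-\sum_vw_v\ln w_v\le\ln N.\tag{9}$$

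*The supremum of $k_P$ over such markets is $(1+o(1))\ln N/\ln\ln N$.*

The outer inequalities follow from convexity. For the middle one, root the tree anywhere and define $\Psi(x_0,\dots,x_n)=X\ln X-\sum_ix_i\ln x_i$, where $X=\sum_ix_i$. This function is nondecreasing in each argument, its derivatives being $\ln(X/x_i)$. At each vertex $v$, evaluate $\Psi$ on $w_v$ and the weights $W_j$ of its $n$ children. The sum over $v$ telescopes to $-\sum_vw_v\ln w_v$. By (5), the term of $v$ is at least $\Psi(w_v,\dots,w_v)=(n+1)w_v\ln(n+1)$, and $n+1\ge k_v$. This proves (9) and the upper estimate.

For sharpness, take the complete $b$-ary tree of depth $H$. Let each internal vertex divide the weight reaching it equally between itself and its $b$ subtrees. This portfolio obeys (5), and $k_P\ge b\,[1-(1+1/b)^{-H}]$. With $b=H\lceil\ln H\rceil$ we have $k_P\ge(1-o(1))H$ and $\ln N=(1+o(1))H\ln H$. Intermediate values of $N$ are reached by subdividing edges with vertices of zero weight. The converse part of Result 1 completes the proof.

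Next we drop the hierarchy and keep only total positivity. Let $m_v$ be the number of neighbours $j$ of $v$ with $\sigma_j\le\sigma_v$, and write $[x]_+=\max(x,0)$.

*Result 3. In a totally positive market with arbitrary volatilities, let $J$ be any set of neighbours of $v$, and put $s_J=\sum_{j\in J}\rho_{vj}$. Then*

$$w_v\le\frac{V}{\sigma_v^2(1+s_J)}\Big[1+\sum_{j\in J}\frac{\rho_{vj}}{1-\rho_{vj}}\Big(1-\frac{\sigma_v}{\sigma_j}\Big)\Big]_+,\qquad w_v\le\frac1{1+m_v}.\tag{10}$$

*In the standardized case,*

$$w_v\le\frac V{1+s_v}\le\frac1{1+k_v},\qquad k_P\le1+\sqrt{N-2},\tag{11}$$

*and for infinitely many $N$ there are such markets with $k_P>\sqrt N-3$.*

The idea, a form of the balayage of potential theory, is to regress the portfolio on $S=J\cup\{v\}$. Suppose $w_v>0$, and put

$$z=C_{SS}^{-1}(Cy)_S=y_S+C_{SS}^{-1}C_{S\bar S}\,y_{\bar S}.$$

By (2), $z\ge y_S\ge0$. By (1), $\rho_{ji}\le\rho_{vi}$ for distinct $i,j\in J$. Therefore, for $j\in J$,

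$$(Cy)_j-(Cy)_v=(1-\rho_{vj})(z_j-z_v)+\sum_{i\in J\setminus\{j\}}(\rho_{ji}-\rho_{vi})z_i\le(1-\rho_{vj})(z_j-z_v).\tag{12}$$

Together with (4), this gives $z_j\ge z_v+(V/\sigma_j-V/\sigma_v)/(1-\rho_{vj})$. We insert this into $V/\sigma_v=z_v+\sum_{j\in J}\rho_{vj}z_j$ and use $\sigma_vw_v\le z_v$. The result is the first inequality of (10).

Now let $J$ consist of the $m_v$ neighbours with $\sigma_j\le\sigma_v$, so that the bracket is at most one. Every row sum of $C_{SS}$ is at most $1+s_J$. Comparison with equal weights on $S$ then gives $V\le\sigma_v^2(1+s_J)/(1+m_v)$. This proves the rest of (10) and the first part of (11). Finally, the Cauchy–Schwarz inequality gives

$$(k_P-1)^2\le\sum_vw_v(k_v-1)^2\le\sum_v(k_v-1)=N-2.$$

The bounds on $w_v$ are equalities at the centre of a star when all correlations are equal and the market is standardized. To see that the bound on $k_P$ is also nearly attained, fix $n\ge3$ and put $g=1/(2n)$ and $\alpha=(n+1)/(n+2)$. Form $n+5$ groups, each with $n$ satellites and one hub. A satellite has return $F+F'+\xi$, where $F$ is common to the market, $F'$ is common to its group, and $\xi$ is its own. These are independent Gaussians with variances $1$, $g$ and $1$. The return of a hub is $\alpha$ times the mean of its satellites, plus independent Gaussian noise of variance $\tau$. Its covariance with its own satellites is

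$$c=\alpha\Big(1+g+\frac1n\Big)=1+g+\frac1{2n(n+2)}.$$

We choose $\tau=2+g-\alpha c>1$, so that all assets have variance $2+g$.

The inverse covariance matrix of $F$ and the assets has three kinds of nonzero off-diagonal entries. They are $-2/3$ between $F$ and a satellite, $-\alpha/(n\tau)$ between a hub and its satellites, and $-1/(3n)+\alpha^2/(n^2\tau)<0$ between satellites of one group. The market is thus totally positive.

The covariances between assets are $c>1+g>1>\alpha>\alpha^2$, the last two being those of a hub with the satellites and hubs of other groups. Hence each hub has degree exactly $n$. With equal weights on the hubs, $(\Sigma w)_i$ is larger at a satellite than at a hub by

$$\alpha(1-\alpha)+\frac{c-2-g-\alpha(1-\alpha)}{n+5}>\frac{(n+4)\alpha(1-\alpha)-1}{n+5}>0.$$

This portfolio is therefore optimal, and $k_P=n$, whereas $N=(n+1)(n+5)<(n+3)^2$.

We now turn to the inequality $l_P>l$ observed in [3]. A *regular hierarchy* has a market factor at depth zero and $b_h\ge2$ children for each node at depth $h-1$. Its assets are the nodes at depth $H$. We call it *balanced* if the loading of the $n$-th child at depth $h$ is a number $\gamma_{h,n}$ independent of the parent, with $\gamma_{h,1}>\gamma_{h,2}\ge\dots\ge\gamma_{h,b_h}$.

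In a *random hierarchy*, all $b_h=b$, and all loadings and volatilities are independent. The loadings at depth $h$ have a common atomless law with support $[\gamma_h^-,\gamma_h^+]\subset(0,1)$. The volatilities have a common law with compact support in $(0,\infty)$.

*Result 4. (a) The shape of the tree forces $l_P\ge l$ in standardized hierarchical markets if and only if it is a star.*

*(b) In every standardized balanced hierarchy, $l_P>l$. Moreover, the portfolio weight beyond any level is at least the fraction of assets beyond that level.*

*(c) In a random hierarchy with $H$ and the laws fixed, with probability tending to one as $b\to\infty$, every asset held lies in the outermost layer, and $l_P=H>l=H(1-1/b)$.*

For a star, (11) bounds the central weight by $1/N$, which gives $l_P\ge l$. In any other tree, there is a non-leaf $v$ besides the central node. Group each of these two vertices with its adjacent leaves. The mean level is below one in the central group and at least one in the other. Starting from equal weights, move a small amount uniformly from the group of $v$ to the central group. The constraints (5) for branches consisting of one leaf remain equalities, and all others had slack. We obtain a point of $\Pi(\mathbf T)$ with $l_P<l$, and Result 1 proves (a).

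For (b) and (c) we first identify the tree, by the surrogate construction of [14]. The *proxy* $\pi(x)$ of a node $x$ is the asset most correlated with it, an asset being its own proxy. Suppose that each proxy is unique and descends from its node. Call the child of $x$ with the same proxy *leading*.

Let $x'$ be a non-leading child of $x$, with loading $\gamma$. For $i$ below $x'$ and $j$ elsewhere, $\rho_{ij}=\rho_{ix'}\,\gamma\,\rho_{xj}$, which is maximized only by the pair $(\pi(x'),\pi(x))$. These $N-1$ pairs therefore form the asset tree. The proxy of the market has the maximal degree $\sum_h(b_h-1)$, and we take it as the central node. The level of an asset is then the number of non-leading nodes in its line of descent, so that $l=\sum_h(1-1/b_h)$.

In a balanced hierarchy the assumption on proxies holds, and the first children lead. Consider two siblings with loadings $\gamma\ge\gamma'$, and let $u,u'$ be the vectors of weights of the corresponding assets below them. Both sets have the same correlation matrix $A$ and the same vector $r$ of correlations with their own top node. Let $\phi\ge0$ be the covariance of the common parent with the rest of the portfolio. The difference between the two blocks of $Cw$ is

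$$\psi=G(u-u')+(\gamma-\gamma')\phi\,r,\qquad G=A-\gamma\gamma'\,rr^\top.\tag{13}$$

Attach an auxiliary node to one sibling with loading $\sqrt{\gamma\gamma'}$. Together with the assets below that sibling it forms a totally positive system. Block inversion then shows that $Q=G^{-1}$ is positive definite, has no positive off-diagonal entry, and satisfies $Qr\ge0$. Hence $u-u'\le Q\psi$.

If $\psi_i<0$, then $u_i'=0$ by (4), so $(Q\psi)_i\ge0$. Writing $\psi=\psi_+-\psi_-$ for the positive and negative parts, we get

$$0\le\psi_-^\top Q\psi\le-\psi_-^\top Q\psi_-,$$

and thus $\psi\ge0$. If now $u_i>0$, then (4) forces $\psi_i=0$, so $u_i-u_i'\le(Q\psi)_i\le0$. This shows that $u\le u'$.

Label each asset by the child numbers $(n_1,\dots,n_H)$ along its line of descent. Both its weight and its level are nondecreasing in each $n_h$. By Harris' inequality [21], two such functions have nonnegative covariance under the uniform distribution. Applied to the weight and the indicator of lying beyond a level, this gives the second assertion of (b). Furthermore,

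$$l_P-l=\sum_h\big[\,1/b_h-w(\{n_h=1\})\,\big],$$

and by monotonicity this vanishes only for equal weights. But with equal weights, (13) gives $\psi>0$ for the first two assets of a group, because $N\ge3$ makes $\phi>0$. That contradicts (4), and (b) follows.

For (c), fix a small $\delta>0$ and put $\Gamma_h=\prod_{h'>h}\gamma_{h'}^+$. There are at most $b^H$ factors. So, with probability tending to one, each factor at each depth $h-1$ has a child with loading at least $(1-\delta)\gamma_h^+$. A factor at depth $h$ then has a descendant asset with correlation at least $(1-\delta)^H\Gamma_h$, while assets elsewhere reach at most $\gamma_h^+\Gamma_h$. For small $\delta$, the proxies therefore descend from their nodes, and they are almost surely unique. Every leading loading at depth $h$ is at least $(1-\delta)^H\gamma_h^+$.

The portfolio avoids such loadings, by a threshold effect like that of the one-factor model [10]. Let $f_i$ be $\sigma_i$ times the product of the loadings above asset $i$, and let $f$ be the infimum of its possible values. Then $\Sigma_{ij}\ge f_if_j$, with equality when $i$ and $j$ lie in different sectors at depth one.

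With probability tending to one, a positive fraction of the $b$ sectors contain an asset with $f_i\le(1+\delta)f$. Equal weights on one such asset from each give $V\le(1+\delta)^2f^2+o(1)$. An asset held by the portfolio has $V=(\Sigma w)_i\ge f_if$, so $f_i\le(1+3\delta)f$ for large $b$. Each of its loadings is then at most $(1+3\delta)\gamma_h^-$. For small $\delta$ none of them is leading, and its level is $H$. This proves (c).

The second observation of [3], that long trees go with low risk, has a simple counterpart which follows from known facts. In a standardized totally positive market,

$$\Big(1+\sum_{e\in\mathbf T}\frac{d_e^2}{4-d_e^2}\Big)^{-1}\le V\le1-\frac{N-1}{2N}L^2.\tag{14}$$

By (2), $C$ dominates entrywise the matrix of products of correlations along $\mathbf T$. The entries of the inverse of that matrix sum to $1+\sum_e(1-\rho_e)/(1+\rho_e)$ [13, 22], which gives the lower bound. For the upper bound, use equal weights. The tree also minimizes $\sum_ed_e^2$, so comparison with a uniformly random spanning tree shows that the mean of $d_{ij}^2$ over all pairs is at least $L^2$.

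Finally, we ask whether these laws survive estimation. Since a small error can rewire the tree completely, we do not require the true tree to be recovered. Let $\hat C$ be any correlation matrix, possibly singular, with $|\hat\rho_{ij}-\rho_{ij}|\le\epsilon$. The tree, a minimizer $w$ and its risk $V$ are now computed from $\hat C$ and any chosen volatilities. Let $\kappa$ be the ratio of the largest of these volatilities to the smallest, and put $q=1-\max_{i\ne j}\rho_{ij}$.

*Result 5. If $C$ is totally positive, then*

$$w_v\le\frac1{1+m_v}+\frac{7\kappa^2\epsilon}{q}.\tag{15}$$

*If $C$ is hierarchical and $\kappa=1$, then $w_v\le w(B)+6\epsilon/q$ for every branch $B$ at $v$.*

The estimated tree satisfies (1) for $C$ up to $2\epsilon$. In the second statement we may take $y=w$ and $w_v>0$. Condition (4) for $\hat C$ bounds the left side of (7) below by $-2\epsilon$, which proves the claim.

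For (15), scale so that $\sigma_v=1$, and put $\theta=\kappa^2\epsilon$ and $m=m_v$. Suppose that (15) fails. Let $J$ be the $m$ neighbours with $\sigma_j\le1$, define $z$ from the true $C$ as before, and put $Z=\sum_iz_i$. Since $\sum_iy_i\le\kappa$, we have

$$(Cy)_i\ge V-\theta\ \ (i\in S),\qquad w_v\le(Cy)_v\le V+\theta,\qquad y^\top Cy\le V+\theta.$$

Regression does not increase variance, so $Z(V-\theta)\le z^\top C_{SS}z\le V+\theta$. The failure of (15) implies $V-\theta>1/(1+m)+5\theta$. Hence

$$Z-1\le\frac{2\theta}{V-\theta}\le\min\{2\theta(1+m),\,2/5\}.$$

In (12) the left side is now at least $-2\theta$, and the discarded sum is at most $2\epsilon Z$. Thus $z_j\ge z_v-2\theta(1+Z)/q$ for $j\in J$. Summing over $J$ gives

$$w_v\le z_v\le\frac Z{1+m}+\frac{2\theta(1+Z)}q\le\frac1{1+m}+\frac{6.8\,\theta}q,$$

a contradiction.

For independent, identically distributed Gaussian returns, Bernstein's inequality and a union bound [23] give $\epsilon=O\big(\sqrt{\ln(NM)/T}\big)$ with high probability, simultaneously in $M$ windows of width $T$. For bounded $\kappa$ and $1/q$, the errors in Result 5 therefore vanish once $T\gg\ln(NM)$, even if $T\ll N$.

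With such returns and $T/\ln N\to\infty$, the random hierarchy gives more: *with probability tending to one, every asset in the estimated portfolio is a leaf of the estimated tree.* The covariances then have uniform error $o(1)$, so the argument above still gives $f_v\le(1+3\delta)f$ for every asset $v$ held. Such an asset has a sibling $v'$ whose loading is larger by a fixed margin. As all correlations are bounded away from zero, $\hat\rho_{v'j}>\hat\rho_{vj}$ for every other asset $j$. If $v$ had two neighbours, one of them, $j$, would lie in a branch not containing $v'$. The path from $v'$ to $j$ would use the edge $(v,j)$, contradicting (1).

In summary, the branch law describes completely what the shape of the asset tree implies about the minimum risk portfolio of a standardized hierarchical market, and total positivity alone bounds each weight by the reciprocal of its centrality. The weighted degree can be as large as $(N-1)/2$ for general correlations. Its worst case falls to about $\sqrt N$ under total positivity and to about $\ln N/\ln\ln N$ in a hierarchy. For the 116 assets of [3], this means $57.5$ against bounds of $11.7$ and $3.67$. The layer inequality $l_P>l$ is not forced by any tree other than a star, but it does hold in balanced and in large random hierarchies. The constants in Result 5 are worst-case values, too large to be informative at the window widths of [3], and how closely a particular market meets our assumptions remains an empirical question.
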